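\documentclass[10pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{An elementary differential extension of equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any compact Lie group and $M$ any $G$-manifold. We show that the equivariant maps from $M$ to a stable unitary group, taken up to Chern-Simons equivalence, form a differential extension of odd equivariant K-theory, with curvature in the full delocalized de Rham complex. No differential form is part of a cocycle. Maps to a Grassmannian give the even degree. For trivial $G$ and compact $M$ this is a theorem of Tradler, Wilson and Zeinalian. The main step is to show that every real delocalized form equals a Chern-Simons form. Finite matrices suffice on all compact $G$-manifolds if and only if $G$ is finite.
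\end{abstract}

\maketitle
\allowdisplaybreaks
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A class in a differential cohomology theory records a cohomology class together with a closed form representing it \cite{HS}, \cite{BS1}. Most constructions achieve this by making a differential form part of each cocycle. In K-theory the geometric objects alone turn out to be enough. Simons and Sullivan \cite{SS} proved this in even degree, using bundles with connection. Tradler, Wilson and Zeinalian \cite{TWZ1} proved it in odd degree: maps from a compact manifold to the stable unitary group, modulo homotopies with exact Chern-Simons form, give a differential extension of $K^{-1}$. Their extension was identified with odd differential K-theory in \cite{HMSV} and \cite{TWZ2}. Schlarmann \cite{Sc1} gave a version for non-compact manifolds, with an additional stabilization relation.

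Equivariant differential K-theory has been constructed for finite groups \cite{Or}, \cite{Sc2}, for actions with finite stabilizers \cite{BS2}, \cite{Li}, for the circle \cite{Al}, and at a single element of a compact group \cite{LM}. The closest work to ours is Schlarmann's thesis \cite{Sc2}. It treats finite groups by means of classifying maps, and relates the removal of the extra form to an equivariant version of Simons' Venice lemma, asserting that exact forms are Chern forms. We know of no earlier proof that the form can be removed equivariantly.

In this paper we extend the theorem of \cite{TWZ1} to \emph{all compact Lie groups and all $G$-manifolds, in both degrees} (Theorem \ref{thm:main}). The manifold need not be compact, and there is no condition on stabilizers. A cocycle is just an equivariant map into a group of unitary matrices with rapidly decreasing entries, or into the corresponding Grassmannian. The forms are those of Block-Getzler \cite{BG} and Duflo-Vergne \cite{DV}, taken at all group elements simultaneously and with smooth dependence on the Lie algebra.

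The essential result is that every such real form is equal to a Chern-Simons form, and not only modulo exact forms (Theorem \ref{thm:surj}). The equivariant Venice lemma follows (Corollary \ref{cor:venice}). We also determine what finite matrices can do. On a compact manifold they realize any form to any finite order at finitely many conjugacy classes (Theorem \ref{thm:jets}). They therefore give the whole theory when $G$ is finite (Corollary \ref{cor:finite}), while for $\dim G>0$ they fail already on a point (Proposition \ref{prop:pt}). The appendix shows that adding forms to the cocycles gives nothing new.

The proof in \cite{TWZ1} writes a form as a sum of coordinate monomials and inducts on the degree. Here the monomials are not invariant, the equivariant differential mixes degrees, and infinitely many representations are needed. We instead invert the linearized Chern-Simons operator, using the Peter-Weyl theorem and the exterior algebra of a representation containing $M$. The nonlinear error is removed by adding further blocks, in an iteration with smoothing in the style of Nash \cite{Na}. The idea of inducing a form by perturbing a map at which the linearization is onto is due to Gromov \cite{Gr}, and was applied to Chern forms by Datta \cite{Da}. The formal parts of the argument follow \cite{TWZ1} and \cite{TWZ2}. We do not discuss products or push-forward maps.

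\section{The equivariant Chern forms}

Fix a compact Lie group $G$, with a bi-invariant metric and Haar measure of mass one. Manifolds are second countable and may have boundary. Maps are smooth and equivariant unless we say otherwise, and $I=[0,1]$. The index $j\in\{0,1\}$ is read modulo $2$, so that $K^1_G=K_G^{-1}$. We put $\kappa=1/2\pi i$.

For $s\in G$ let $G^s$ be the centralizer, $\g^s$ its Lie algebra, and $M^s$ the fixed set. For $X\in\g$ let $\iota_X$ be contraction with the vector field $\frac d{dt}|_{t=0}\,e^{tX}m$. We write $M^X$ for the zero set of this field and $G^X$ for the centralizer of $X$.

Suppose first that $M$ is compact, or is a relatively compact invariant open set in some $G$-manifold. By the Mostow-Palais theorem it embeds in an orthogonal representation of $G$. Diagonalizing $s$ and $Y$ simultaneously and using the slice theorem, one finds an open ball $B_s\subset\g^s$ about $0$ such that
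\[
M^{se^Y}=M^s\cap M^Y,\qquad G^{se^Y}=G^s\cap G^Y\qquad (Y\in B_s),
\]
and such that $[h,Y]\mapsto hse^Yh^{-1}$ identifies $G\times_{G^s}B_s$ with an open subset of $G$.

\begin{defn}[\cite{BG}, \cite{DV}]
A \emph{bouquet} is a family $\alpha=(\alpha_s)_{s\in G}$ of germs at $0$ of smooth $G^s$-equivariant maps $\g^s\to\Om(M^s;\C)$ such that, as germs in $X$,
\begin{enumerate}
\item[(i)] $h^*\alpha_{hsh^{-1}}(\mathrm{Ad}_hX)=\alpha_s(X)$ for $h\in G$,
\item[(ii)] $\alpha_{se^Y}(X)=\alpha_s(Y+X)|_{M^{se^Y}}$ for all sufficiently small $Y\in\g^s$,
\item[(iii)] $\overline{\alpha_s(X)}=\alpha_{s^{-1}}(-X)$.
\end{enumerate}
A \emph{strict bouquet} is a family of smooth maps defined on all of $\g^s$, satisfying these identities for all $X$ and all $Y\in B_s$.

For an arbitrary $G$-manifold $M$, an element of $\cA_G(M)$ is a compatible family of bouquets on the relatively compact invariant open subsets of $M$. The part of form degree $j$ modulo $2$ is $\cA^j_G(M)$, and the differential is
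\[
(d_G\alpha)_s(X)=(d+2\pi i\,\iota_X)\alpha_s(X).
\]
\end{defn}

Condition (iii) selects the real forms. We write $\equiv$ for equality modulo $Im(d_G)$. The complex $\cA_G$ is a sheaf on invariant open sets, and a module over the invariant real functions $C^\infty(M)^G$. For trivial $G$ it is the real de Rham complex, and for finite $G$ it is the real part of $(\bigoplus_s\Om(M^s;\C))^G$. For compact $M$ its complexified cohomology is $K_G(M)\otimes_{R(G)}C^\infty(G;\C)^G$ by \cite{BG}, although we will not use this.

\begin{lem}\label{lem:double}
A compactly supported $\alpha\in\cA^j_G(M)$ extends to the equivariant double $DM$, with compact support in any given invariant neighborhood of the support of $\alpha$.
\end{lem}

\begin{proof}
We may take the neighborhood $O\subset DM$ to be open and relatively compact. Shrink the balls $B_s$ so that $\alpha_s$ is defined and satisfies (ii) on $B_s$, over $O\cap M$. Cover $G$ by finitely many sets $U_i=G\times_{G^{s_i}}B_{s_i}$, and choose a subordinate partition of unity by class functions $\lambda_i$. By extension and averaging, $\alpha_{s_i}$ lifts to a $G^{s_i}$-equivariant map $B_{s_i}\to\Om(O;\C)$ of the same parity. This is the same thing as a $G$-equivariant map $\phi_i:U_i\to\Om(O;\C)$. Let $\phi=\sum\lambda_i\phi_i$. The germs $\phi(se^X)|_{O^s}$ satisfy (i) and (ii), and they extend $\alpha$ because $\alpha$ satisfies (i) and (ii). Now take the real part in the sense of (iii), and multiply by an invariant cutoff function.
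\end{proof}

We next describe the target spaces. Let $\cH=L^2(G)\otimes\ell^2\otimes\C^2$, where $G$ acts by left translation on the first factor, and $\ell^2$ has basis $e_1,e_2,\dots$. We write $s$ and $X$ also for the operators by which they act. On the last factor let $\Gamma=\mathrm{diag}(1,-1)$, with eigenspaces $\cH_\pm$, and let $\sigma$ exchange the two coordinates. Let $Q$ act on $L^2(G)\otimes e_n\otimes\C^2$ as $n(1+\Delta_G)^{1/2}$. Its spectral projections $P_\lambda$ onto $[1,\lambda]$ have finite rank, growing polynomially in $\lambda$.

Let $\cS$ be the Fr\'echet algebra of operators $u$ for which all the trace norms $\|u\|_{(r)}=\|Q^ruQ^r\|_1$ are finite. These norms are submultiplicative. Put
\[
Z^1=\{g\in1+\cS\mid g^*=g^{-1}\},\qquad
Z^0=\{q\in\Gamma+\cS\mid q=q^*=q^{-1}\}.
\]
The base points $1$ and $\Gamma$ are both denoted by $*$. A map $f:M\to Z^j$ has \emph{finite rank} if $f-*=P_\lambda(f-*)P_\lambda$ for some $\lambda$. So a finite rank map to $Z^1$ is a map to $U(V)$, for a finite dimensional representation $V$.

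\begin{lem}\label{lem:approx}
A map $M\to Z^j$ is locally a $C^\infty$ limit of finite rank maps. Every continuous equivariant map is homotopic to a smooth one which locally has finite rank. A homotopy can be made smooth, or locally of finite rank, relative to its ends if the ends have that property.
\end{lem}

\begin{proof}
We have $\|u^n\|_{(r)}\le\|u\|_{(r)}^2\|u\|^{n-2}$ for $n\geq2$, where $\|u\|$ is the operator norm. Hence the binomial series defines a smooth equivariant retraction $f\mapsto f(f^*f)^{-1/2}$ onto $Z^j$. Its domain is the set of $f\in *+\cS$ with $\|f^*f-1\|<1$, self-adjoint if $j=0$, and it preserves finite rank. Also $P_\lambda uP_\lambda\to u$ in $\cS$, uniformly on compact sets. Apply the retraction to
\[
*+\sum_i\chi_iP_{\lambda_i}(f-*)P_{\lambda_i},
\]
where $\chi_i$ is a compactly supported invariant partition of unity and the $\lambda_i$ are large, and to the segment joining this map to $f$. Smoothing is done in the affine space $*+\cS$, by partitions of unity and averaging, before retracting.
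\end{proof}

It follows that $K_G^j(M)=[M,Z^j]_G$ is representable equivariant K-theory. For compact $M$ it is the theory of \cite{Se}.

For an invariant skew-adjoint $A\in\Om^1(M;\cS)$ let $\Theta_A=\iota_XA+\kappa(dA+A^2)$, so that $X+\Theta_A$ is the equivariant curvature of $d+A$. Its exponential is given by the Duhamel series
\begin{equation}\label{eq:duhamel}
e^{X+\Theta}=e^X+\sum_{n\ge1}\int_{\Delta^n}e^{\tau_0X}\Theta e^{\tau_1X}\cdots\Theta e^{\tau_nX}\,d\tau .
\end{equation}
The simplex has volume $1/n!$, the operators $e^{\tau X}$ are unitary and commute with $Q$, and each derivative in $X$ costs one power of $Q$. So the sum over $n\geq 1$ converges in $\cS$ with all derivatives. On $M^s$ we set
\begin{align*}
Ch(A)_s(X)&=\Tr\, s\big(e^{X+\Theta_A}-e^X\big),\\
CS(A_0,A_1)_s(X)&=\kappa\int_0^1\Tr\, s(A_1-A_0)e^{X+\Theta_{A_\tau}}\,d\tau,\qquad A_\tau=(1-\tau)A_0+\tau A_1 .
\end{align*}

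\begin{defn}
The Chern forms of $g:M\to Z^1$ and $q:M\to Z^0$ are
\[
Ch(g)=CS(0,g^{-1}dg),\qquad
Ch(q)_s(X)=\tfrac12\Tr\, s\big(qe^{X+\Theta_A}-\Gamma e^X\big),\quad A=\tfrac12q\,dq .
\]
\end{defn}

At $s=1$ and $X=0$ the first is the odd Chern form of \cite{TWZ1}. The second is half the difference of the Chern forms of the two eigenbundles of $q$, taken relative to $\Gamma$. The relative Chern form of the $+1$ eigenbundle alone is $Ch(q)+\frac12Ch(A)$. The extra term is exact by \eqref{eq:CW} below. It vanishes at $X=0$ because $\Tr s(dq)^{2n}=0$ for $n\geq1$, so it is absent when $G$ is finite.

These forms are strict bouquets on relatively compact invariant open sets. Indeed, (i) is invariance and (iii) follows by taking adjoints. For (ii), note that along $M^s\cap M^Y$ we have $\iota_Y=0$, and $Y$ commutes with every operator in the formulas.

Write $A^g=g^{-1}Ag+g^{-1}dg$. Invariance of $A$ and $g$ gives
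\[
(d+[A,\cdot\,]+2\pi i\,\iota_X)(X+\Theta_A)=0,\qquad X+\Theta_{A^g}=g^{-1}(X+\Theta_A)g .
\]
Equivariant Chern-Weil theory \cite[Chapter 7]{BGV} now shows that $Ch(A)$, $Ch(g)$ and $Ch(q)$ are closed, and that
\begin{equation}\label{eq:CW}
\begin{gathered}
d_GCS(A_0,A_1)=Ch(A_1)-Ch(A_0),\qquad CS(A_0^g,A_1^g)=CS(A_0,A_1),\\
CS(A_0,A_2)\equiv CS(A_0,A_1)+CS(A_1,A_2).
\end{gathered}
\end{equation}
A primitive in the last relation is, up to sign, the integral of the Chern form over the affine triangle spanned by the $A_i$. These identities pass from finite rank to $\cS$ by continuity and Lemma \ref{lem:approx}.

Call an isometry of $\cH$ \emph{admissible} if it is induced by an injection $\N\to\N$ of at most linear growth, acting on the basis of $\ell^2$. A \emph{block sum} of maps $f_i$ is a map $*+\sum J_i(f_i-*)J_i^*$, where the $J_i$ are admissible and have orthogonal ranges. We write $f\oplus f'$ for the block sum which uses $J_{od}e_n=e_{2n-1}$ and $J_{ev}e_n=e_{2n}$. As in \cite{Sc1}, put $g^\vee=g^{-1}$ and $q^\vee=-\sigma q\sigma$. The definitions and \eqref{eq:CW} give
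\begin{equation}\label{eq:add}
Ch(f\oplus f')=Ch(f)+Ch(f'),\qquad Ch(f^\vee)=-Ch(f),
\end{equation}
and $Ch$ is likewise additive on every block sum.

\section{The Chern Simons form}

A \emph{path} is a map $f:I\times M\to Z^j$, also written $f_t$. Its Chern-Simons form is
\[
CS(f_t)=\int_0^1\iota_{\partial_t}Ch(f)\,dt\ \in\cA^{j+1}_G(M).
\]
It is unchanged by reparametrization, so paths can be concatenated smoothly. Stokes' theorem and \eqref{eq:add} give the following.

\begin{prop}\label{prop:CS}
We have $d_GCS(f_t)=Ch(f_1)-Ch(f_0)$. The form $CS$ is additive under block sum and concatenation, and changes sign under $\vee$ and under reversal. A homotopy of paths with fixed ends changes it by an exact form.
\end{prop}

The next lemma uses the rotations of \cite{TWZ1}, together with a standard homotopy to the shift.

\begin{lem}\label{lem:sums}
Any two block sums of $f_1,\dots,f_n$ are joined by a path with $CS=0$. Moreover, $f\oplus f^\vee$ is homotopic to $*$.
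\end{lem}

\begin{proof}
Suppose first that the isometries $J_i$ and $J_i'$ defining the two sums all have mutually orthogonal ranges. Use the path defined by $J_i(t)=\cos t\,J_i+\sin t\,J_i'$. Split $\cH$ into the sum of the ranges of the $J_i(t)$ and its complement. The $t$-derivative of the path is off-diagonal for this splitting, and all other operators in the Chern form are diagonal. Each term of $\iota_{\partial_t}Ch$ contains exactly one $t$-derivative, so its trace is zero.

Write $J_*f=*+J(f-*)J^*$. For arbitrary families, the rotations
\[
(J_{ev}J_i)\longrightarrow(J_{od}J_i')\longrightarrow(J_{ev}J_i')
\]
reduce the problem to joining $f$ to $(J_{ev})_*f$. Let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$, and put
\[
J_te_n=\cos\vartheta_n(t)\,e_n+\sin\vartheta_n(t)\,e_{2n},\qquad\vartheta_n(t)=\vartheta\big(n(n+1)t-n\big).
\]
These are isometries, with $J_0=1$ and $J_1=J_{ev}$. Each $t$-derivative of $J_te_n$ grows polynomially in $n$, so $\gamma_t=(J_t)_*f$ is a smooth path. Follow $\gamma$, then rotate from $(J_{ev})_*f$ to $(J_{od})_*f$ and on to $(J_{ev}^2)_*f$, and then follow $(J_{ev})_*\gamma$ backwards. The first and last Chern-Simons forms cancel, and the others vanish.

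For the second statement, identify $\cH$ with $\cH\otimes\C^2$ by $(J_{od},J_{ev})$, and let $r_t$ be the rotation of this $\C^2$ by $t\in[0,\pi/2]$. For $j=1$ use $(g\oplus1)r_t(1\oplus g^{-1})r_t^{-1}$. For $j=0$ let $p=\frac12(1+q)$ and $R_t(q)=p\otimes1+(1-p)\otimes r_t$. Conjugation by $R_{\pi/2}(q)$ takes $\mathrm{diag}(q,-q)$ to $\mathrm{diag}(1,-1)$. So conjugation by $R_t(\Gamma)^{-1}R_t(q)\in1+\cS$ joins $\mathrm{diag}(q,-q)$ to $\mathrm{diag}(\Gamma,-\Gamma)$. Conjugate this path by $\mathrm{diag}(1,\sigma)$.
\end{proof}

We also need the equivariant counterpart of \cite[Theorem 3.5]{TWZ1}.

\begin{thm}\label{thm:loops}
Modulo exact forms, the Chern-Simons forms of loops $I\times M\to Z^j$ based at $*$ are precisely the Chern forms of maps $M\to Z^{j+1}$.
\end{thm}

\begin{proof}
Let $j=0$ and let $q_t$ be a based loop. The solution of $\dot u=\frac12\dot qqu$ with $u_0=1$ is a path in $Z^1$ satisfying $q_t=u_t\Gamma u_t^{-1}$. Thus $u_1=\mathrm{diag}(g_+,g_-)$ on $\cH_+\oplus\cH_-$. On $I\times M$, the gauge transformation $u$ takes $\frac12q\,dq$ to the diagonal part $\mathrm{diag}(A_+,A_-)$ of $u^{-1}du$. Hence $Ch(q)=\frac12(Ch(A_+)-Ch(A_-))$. The forms $A_\pm$ and $t\,g_\pm^{-1}dg_\pm$ have the same restrictions to the two ends, so \eqref{eq:CW} and Stokes' theorem give
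\[
CS(q_t)\equiv\tfrac12\big(Ch(g_+)-Ch(g_-)\big)\equiv Ch(g_+).
\]
The second step uses $Ch(g_+)+Ch(g_-)=d_GCS(u_t)$. Conversely, given $g$, identify $\cH$ with $\cH_+$ and with $\cH_-$ by interleaving bases. Choose a path $u_t$ from $1$ to $\mathrm{diag}(g,g^{-1})$, and apply the same calculation to the loop $u_t\Gamma u_t^{-1}$.

Let $j=1$. Given $q$, put $p=\frac12(1+q)$, $p_0=\frac12(1+\Gamma)$, $u=e^{2\pi itp}$ and $v=e^{2\pi itp_0}$. The map $q\mapsto uv^{-1}$ from $Z^0$ to $\Om Z^1$ is a weak $G$-equivalence. Indeed, on the fixed points of a closed subgroup it reduces, as in Lemma \ref{lem:approx}, to one ordinary Bott map for each irreducible representation of that subgroup. Since $M$ is a $G$-CW complex \cite{Il}, every based loop is homotopic to some $uv^{-1}$. By Lemma \ref{lem:approx} it now suffices to prove $CS(uv^{-1})\equiv Ch(q)$ when $q$ locally has finite rank.

We work on $S^1\times M$, locally in $M$, and in a finite dimensional representation $V=P_\lambda\cH$. With $A=\frac12q\,dq$, the relations \eqref{eq:CW} give
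\[
Ch(uv^{-1})=CS(0^v,0^u)\equiv CS(0^v,0)+CS(0,A)+CS(A,A^u)+CS(A^u,0^u).
\]
The primitive comes from three affine triangles. They degenerate on any summand where $q=\Gamma$, so the primitive is independent of $V$ and is globally defined. The second and fourth terms cancel. Since $p$ is parallel for $A$, we have $A^u=A+2\pi i\,p\,dt$, and also $0^v=2\pi i\,p_0\,dt$. The remaining terms therefore add up to
\[
dt\,\Tr\, s\big(pe^{X+\Theta_A}-p_0e^X\big)=dt\,\big(Ch(q)+\tfrac12d_GCS(0,A)\big).
\]
Integration over $S^1$ finishes the proof.
\end{proof}

\section{Every form is a Chern Simons form}

This section is devoted to the following theorem.

\begin{thm}\label{thm:surj}
For every $G$-manifold $M$ and every $\alpha\in\cA_G^{j+1}(M)$ there is a path $f_t$ in $Z^j$ with $f_0=*$ and $CS(f_t)=\alpha$. If $\alpha$ has compact support, the path can be taken equal to $*$ outside any given invariant neighborhood of the support.
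\end{thm}

We treat the two degrees together. For $g\in Z^1$, let $g\cdot*$ mean $g$ if $j=1$ and $g\Gamma g^{-1}$ if $j=0$. Let $\omega=g^{-1}dg$, and let $\omega_{ev}$ and $\omega_{od}$ be its parts which commute and anticommute with $\Gamma$. Then $Ch(g\cdot*)=C^j(\omega)$, where
\begin{align*}
C^1(\omega)_s(X)&=\kappa\int_0^1\Tr\, s\,\omega\exp\big(X+\tau\iota_X\omega-\kappa\tau(1-\tau)\omega^2\big)\,d\tau,\\
C^0(\omega)_s(X)&=\tfrac12\Tr\, s\Gamma\big(\exp(X+\iota_X\omega_{ev}-\kappa\omega_{od}^2)-e^X\big).
\end{align*}
Define $L(\omega,\xi)=\iota_{\partial_t}C^j(\omega+dt\,\xi)$, so that
\begin{equation}\label{eq:CSL}
CS(g_t\cdot*)=\int_0^1L(g_t^{-1}dg_t,\,g_t^{-1}\dot g_t)\,dt .
\end{equation}
The expression $L(\omega,\xi)$ is linear in $\xi$ and contains no derivative of $\xi$. It makes sense for any operator $\xi$, and on any finite dimensional representation with a grading $\Gamma$. It is a strict bouquet when $\omega$ and $\xi$ are invariant and skew-adjoint. An invariant $\omega$ commutes with $s$ on $M^s$, so cyclicity of the trace gives
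\begin{equation}\label{eq:L0}
L(\omega,\xi)_s(0)=
\begin{cases}
\sum_{n\ge0}\frac{(-1)^n\kappa^{n+1}n!}{(2n)!}\Tr\big(s\,\xi\,\omega^{2n}\big)&j=1,\\[4pt]
\sum_{n\ge1}\frac{(-\kappa)^n}{(n-1)!}\Tr\big(s\Gamma\xi_{od}\,\omega_{od}^{2n-1}\big)&j=0.
\end{cases}
\end{equation}

From here through Proposition \ref{prop:closed}, the manifold $M$ is closed and has an invariant metric. Fix an embedding $x:M\to W$ in an orthogonal representation of dimension $w\ge1$. Let $\Lambda$ be the complexified exterior algebra of $W$, with $\Gamma$ given by parity. Let $\Lambda'\subset\Lambda$ be the sum of the exterior powers of degree $k\equiv j+1$ modulo $2$.

For $y\in W$ let $c(y)=y\wedge{}-\iota_y$, a skew-adjoint operator on $\Lambda$. For real $v\in\Lambda^kW$ define a skew-adjoint operator linking the degrees $0$ and $k$,
\[
b(v)=z_k\,v\otimes1^*-\bar z_k\,1\otimes v^*,\qquad b_\eps(v)=\eps^{-k}b(v).
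\]
The constants $z_k\in\{1,i\}$ will be chosen below. Extend $b$ and $b_\eps$ complex linearly to $\Lambda'$. Put $\omega_\eps=e^{-\eps c(x)}de^{\eps c(x)}$. For $m\in M^s$ and $X\in\g^s$ define
\[
\ell^\eps_s(X,m):\Lambda'\longrightarrow\bigoplus_{k\equiv j+1}\Lambda^kT_m^*M^s\otimes\C,\qquad
v\longmapsto L(\omega_\eps,b_\eps(v))_s(X)\big|_m .
\]

\begin{lem}\label{lem:symbol}
The map $\ell_s^\eps$ extends smoothly to $\eps=0$. For suitable $z_k$, the map $\ell^0_s(0,m)$ is onto for all $s$ and all $m\in M^s$.
\end{lem}

\begin{proof}
Let $v\in\Lambda^kW$, and expand $L(\omega_\eps,b(v))$ in powers of $\eps$ using \eqref{eq:duhamel}. Each term in the coefficient of $\eps^n$ is the trace of a product of $b(v)$, of $n$ operators $c(\cdot)$, and of operators preserving the exterior degree. Now $b(v)$ changes that degree by $\pm k$, and each $c(\cdot)$ changes it by $\pm1$. So the coefficient vanishes for $n<k$, which proves the first claim.

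The coefficient of $\eps^k$ has form degree at most $k$. By \eqref{eq:L0}, its component of form degree $k$ at $X=0$ is a non-zero constant times $\Tr(s\Gamma^{1-j}b(v)c(dx)^k)$. In an orthonormal basis $y_i$ of $W$,
\[
c(dx)^k=k!\sum_{i_1<\dots<i_k}dx_{i_1}\cdots dx_{i_k}\,c(y_{i_1})\cdots c(y_{i_k}).
\]
On $M^s$ the operator $s$ commutes with $c(dx)$, and it fixes $1\in\Lambda$. Regarding $v$ as a constant form on $W$, the trace is therefore $k!(\pm z_k-\bar z_k)\,x^*v$, with a sign depending only on $k$. Choose $z_k$ so that the factor in parentheses is non-zero. Then $\ell^0_s(0,m)v$ is a non-zero constant times $x^*v$, plus forms of lower degree. Since $x$ is an immersion on $M^s$, surjectivity follows by induction on $k$.
\end{proof}

Let $\cE$ be the real vector space of smooth $\phi:G\times M\to\Lambda'$ such that
\[
\phi(\gamma h\gamma^{-1},\gamma m)=\gamma\phi(h,m),\qquad\overline{\phi(h,m)}=\phi(h^{-1},m)\qquad(\gamma,h\in G).
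\]
The operator $D=(1+\Delta_G+\Delta_M)^{1/2}$ preserves $\cE$. Let $S_\theta$ be its spectral projection onto $[1,\theta]$, and let $\|\phi\|_r=\|D^r\phi\|_{L^2}$ for integers $r\ge0$. Let $V_\theta\subset L^2(G)$ be the spectral subspace on which $1+\Delta_G\le\theta^2$, and denote the action on it by $\rho$. Then
\begin{equation}\label{eq:weyl}
\dim V_\theta\le C\theta^{\dim G},\qquad\|\rho(X)\|\le\theta|X|.
\end{equation}
To $\psi\in S_\theta\cE$ and $\eps>0$ we associate the equivariant maps $\eta,\xi:M\to\mathfrak u(V_\theta\otimes\Lambda)$,
\begin{equation}\label{eq:block}
\eta=1\otimes\eps\,c(x),\qquad\xi(m)=\int_G\rho(h^{-1})\otimes b_\eps(\psi(h,m))\,dh .
\end{equation}
Skew-adjointness of $\xi$ follows from $b(v)^*=-b(\bar v)$ and the reality condition on $\psi$.

Consider the Duhamel expansion of $L(1\otimes\omega_\eps,u\otimes b)$, for operators $u$ on $V_\theta$ and $b$ on $\Lambda$. In each term the trace over $V_\theta$ has the form $\Tr(se^{\tau X}ue^{(1-\tau)X})=\Tr(se^Xu)$. By the Peter-Weyl theorem, convolution with the character of $V_\theta$ fixes $\psi$. We conclude that
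\begin{equation}\label{eq:PW}
L(e^{-\eta}de^\eta,\xi)_s(X)\big|_m=\ell_s^\eps(X,m)\,\psi(se^X,m).
\end{equation}
Take $\psi=S_\theta\phi$, and let $\eps\to0$ and then $\theta\to\infty$. It follows that
\[
(T\phi)_s(X)\big|_m=\ell^0_s(X,m)\,\phi(se^X,m)
\]
is a strict bouquet for each $\phi\in\cE$.

We now invert $T$. Since we will sum infinitely many germs, we need control of their domains.

\begin{lem}\label{lem:inverse}
Every element of $\cA_G^{j+1}(M)$ is represented by some $T\phi$. Moreover, there is a linear map $E$ from strict bouquets of parity $j+1$ to $\cE$, with the following properties.
\begin{enumerate}
\item For each $s$ there is a neighborhood of $0\in\g^s$, independent of $\alpha$, on which $(TE\alpha)_s=\alpha_s$.
\item $\|E\alpha\|_r\le C_r|\alpha|_r$. Here $|\alpha|_r$ is the largest of the $C^r$ norms of $\alpha_{s_i}$ on $\overline{B'_{s_i}}\times M^{s_i}$, for finitely many fixed elements $s_i$ and balls $B'_{s_i}$.
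\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:symbol} and compactness, there are balls $B_s'\subset B_s$ such that $\ell=\ell_s^0$ is onto at all points of $\overline{B_s'}\times M^s$. Cover $G$ by finitely many sets $U_i=G\times_{G^{s_i}}B'_{s_i}$, and choose a subordinate partition of unity by class functions $\lambda_i$. For $Y\in B'_{s_i}$ and $m\in M^{s_i}$ put
\[
\phi_i(s_ie^Y,m)=\ell^*(\ell\ell^*)^{-1}\alpha_{s_i}(Y)\big|_m .
\]
Extend this to $m\in M$, using a fixed $G^{s_i}$-invariant tubular neighborhood and cutoff function. Then extend it equivariantly to $U_i\times M$.

We extend $T$ complex linearly, which preserves (i) and (ii). Let $s=s_ie^Y$ with $Y\in B'_{s_i}$, and let $X\in\g^s$ satisfy $Y+X\in B'_{s_i}$. Applying (ii) to $T(\lambda_i\phi_i)$ and to $\alpha$ gives
\[
T(\lambda_i\phi_i)_s(X)=\lambda_i(se^X)\,\alpha_s(X).
\]
By (i), the same identity holds at every $s\in U_i$, on a neighborhood of $0$ independent of $\alpha$. If $s\notin U_i$, both sides vanish as long as $se^X$ stays outside the support of $\lambda_i$. Put $\phi=\sum\lambda_i\phi_i$ and
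\[
(E\alpha)(h,m)=\tfrac12\big(\phi(h,m)+\overline{\phi(h^{-1},m)}\big).
\]
Then (1) holds, because $\alpha$ satisfies (iii). No derivatives were taken, so (2) holds.

For a bouquet which is not strict, first shrink $B_s'$ so that $\alpha_s$ is defined and satisfies (ii) on it. The same construction then gives equality of germs.
\end{proof}

Fix a function $\chi\in C^\infty(M)^G$. For $\eta,\xi$ as in \eqref{eq:block}, let
\begin{equation}\label{eq:beta}
g_t=e^\eta e^{t\chi\xi},\qquad\beta=\int_0^1L(g_t^{-1}dg_t,\xi)\,dt .
\end{equation}
Then $\beta$ is a strict bouquet, and $CS(g_t\cdot*)=\chi\beta$ by \eqref{eq:CSL}.

\begin{lem}\label{lem:step}
There are an integer $r_0$ and constants $C_r$ with the following property. Let $\theta\ge1$ and $0<\delta\le\theta^{-r_0}$, let $\psi\in S_\theta\cE$ satisfy $\|\psi\|_0\le\delta$, and put $\eps=\delta^{1/(2w+1)}$. Then for all $r\ge0$,
\[
|\beta-T\psi|_r\le C_r\theta^{r-1}\delta,\qquad\|\eta\|_{C^r}+\|\xi\|_{C^r}\le C_r\theta^r\eps,
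\]
where matrices are measured in the operator norm.
\end{lem}

\begin{proof}
In this proof, $u=O(\lambda)$ means that for each $r$ the derivatives of $u$ of order $r$ are bounded by $C_r\theta^r\lambda$. Derivatives are taken in $X$ and $m$ (for $\psi$, in $h$ and $m$), with $X$ in the fixed balls of Lemma \ref{lem:inverse}. The constants are independent of $\theta,\delta,\psi$ and $t$. By the Leibniz rule, such bounds multiply.

Let $\nu=\dim G+\dim M+1$ and $r_0=(2w+1)(3\nu+2)$, so that $\eps\le\theta^{-3\nu-2}$. The Sobolev inequality gives $\psi=O(\theta^\nu\delta)$, and hence
\[
\xi=O(\theta^\nu\eps^{-w}\delta)=O(\theta^\nu\eps^{w+1}).
\]
In particular $\xi=O(\eps)$. Clearly $\eta=O(\eps)$, so the second estimate holds.

Write $\omega=1\otimes\omega_\eps$, $\omega'=g_t^{-1}dg_t$ and $u=e^{t\chi\xi}$. Then $u^{\pm1}-1=O(\theta^\nu\eps^{w+1})$, so
\[
\omega'-\omega=u^{-1}\omega u-\omega+u^{-1}du=O(\theta^{\nu+1}\eps^{w+1}).
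\]
Thus $\omega$ and $\omega'$ are $O(1)$. The operators $e^{\tau X}$ on $V_\theta\otimes\Lambda$, for $0\le\tau\le1$, are also $O(1)$. This follows from unitarity, \eqref{eq:weyl}, and Duhamel's formula for their derivatives.

Expand $L(\omega',\xi)-L(\omega,\xi)$ by \eqref{eq:duhamel}, and replace $\omega'$ by $\omega$ one factor at a time. Each resulting product has one factor coming from $\xi$ and one from $\omega'-\omega$, and all other factors are $O(1)$. For derivatives of a fixed order, the terms over $\Delta^n$ carry constants at most $C^{n+1}/n!$, which are summable. Taking the trace costs a factor $\dim(V_\theta\otimes\Lambda)\le C\theta^\nu$. Therefore
\[
L(\omega',\xi)-L(\omega,\xi)=O(\theta^{3\nu+1}\eps^{2w+2})=O(\theta^{3\nu+1}\eps\delta)=O(\theta^{-1}\delta).
\]
Finally, by \eqref{eq:PW} and Lemma \ref{lem:symbol},
\[
L(\omega,\xi)-T\psi=(\ell^\eps-\ell^0)\psi=O(\eps\theta^\nu\delta)=O(\theta^{-1}\delta).
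\]
Add the last two estimates and integrate in $t$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $M$ be closed, $\chi\in C^\infty(M)^G$ and $\alpha\in\cA_G^{j+1}(M)$. There are equivariant skew-adjoint maps $\eta,\xi:M\to\cS$ such that
\[
CS(e^\eta e^{t\chi\xi}\cdot*)=\chi\alpha .
\]
\end{prop}

\begin{proof}
Write $\alpha=T\phi_0$ by Lemma \ref{lem:inverse}. The $N$-fold block sum of a solution for $\alpha/N$ is a solution for $\alpha$. So we may assume that $\|\phi_0\|_{r_0}$ is as small as we wish.

Let $\theta_n=2^n$. Given $\phi_n\in\cE$, put $\delta_n=\|\phi_n\|_0$ and $\psi_n=S_{\theta_n}\phi_n$. If $\delta_n=0$, we stop and take all later terms to be zero. If $0<\delta_n\le\theta_n^{-r_0}$, Lemma \ref{lem:step} provides $\eps_n,\eta_n,\xi_n,\beta_n$, and we set
\begin{equation}\label{eq:iteration}
\phi_{n+1}=(1-S_{\theta_n})\phi_n-E(\beta_n-T\psi_n).
\end{equation}
We have $\|(1-S_\theta)\phi\|_r\le\|\phi\|_r$ and $\theta^r\|(1-S_\theta)\phi\|_0\le\|\phi\|_r$. Lemmas \ref{lem:inverse} and \ref{lem:step} therefore give
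\[
\max\big(\|\phi_{n+1}\|_r,\ \theta_n^r\delta_{n+1}\big)\le\|\phi_n\|_r+C_r\theta_n^{r-1}\delta_n .
\]
Put $\mu_{n,r}=\max(\|\phi_n\|_r,\,2^{-r}\theta_n^r\delta_n)$. The last inequality implies
\[
\mu_{n+1,r}\le(1+C_r2^{r-n})\,\mu_{n,r}.
\]
The product of these factors over $n$ converges, and $\mu_{0,r}=\|\phi_0\|_r$. So for as long as $\phi_n$ is defined, and for every $r$,
\begin{equation}\label{eq:decay}
\|\phi_n\|_r+\theta_n^r\delta_n\le C_r'\|\phi_0\|_r,
\end{equation}
with $C_r'$ independent of $n$ and $\phi_0$. Assume $C'_{r_0}\|\phi_0\|_{r_0}\le1$. Then the condition $\delta_n\le\theta_n^{-r_0}$ holds at every step, and the whole sequence is defined. By \eqref{eq:decay}, both $\delta_n$ and $\eps_n$ decrease faster than every power of $\theta_n$. By interpolation, $\phi_n\to0$ in $C^\infty$.

Apply $T$ to \eqref{eq:iteration}. On the neighborhoods of Lemma \ref{lem:inverse}(1), which do not depend on $n$, we get $T\phi_n-T\phi_{n+1}=\beta_n$. Hence $\sum_n\beta_n=T\phi_0$ on these neighborhoods.

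It remains to place the blocks in $\cH$. Let $\Lambda_0$ be $\Lambda$ with the trivial action. Sending a function $F:G\to\Lambda$ to $h\mapsto h^{-1}F(h)$ defines a graded equivariant isometry
\[
V_\theta\otimes\Lambda\longrightarrow L^2(G)\otimes\Lambda_0 .
\]
The Casimir operator of the source has norm at most $(C\theta)^2$. After enlarging $C$, the image thus lies in $V_{C\theta}\otimes\Lambda_0$. For the $n$-th block, identify the graded space $\Lambda_0$ with the span of the $e_i\otimes\C^2$ for $n2^{w-1}<i\le(n+1)2^{w-1}$. The blocks are then mutually orthogonal, and the $n$-th lies in $P_\lambda\cH$ with $\lambda\le C'(n+1)\theta_n$.

On this block each norm $\|\cdot\|_{(r)}$ is bounded by the operator norm times a constant and a fixed power of $\theta_n$. By Lemma \ref{lem:step} and the decay of $\eps_n$, the sums $\eta=\sum\eta_n$ and $\xi=\sum\xi_n$ converge in $C^\infty(M,\cS)$. The trace in \eqref{eq:CSL} is the sum of the traces over the blocks. So the Chern-Simons form is $\chi\sum\beta_n$, which represents $\chi\alpha$.
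\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
Suppose first that $\alpha$ has compact support in a relatively compact invariant open set $O$. By Lemma \ref{lem:double} we may assume that $M$ has no boundary. Then $O$ is also an open subset of a closed $G$-manifold, namely the double of a large regular sublevel set of a proper invariant function $M\to[0,\infty)$. Extend $\alpha$ by zero to this manifold.

Choose $\chi,\chi'\in C_c^\infty(O)^G$, with $\chi=1$ near the support of $\alpha$ and $\chi'=1$ near the support of $\chi$. Take $\eta,\xi$ from Proposition \ref{prop:closed}. Replacing $\eta$ by $\chi'\eta$ does not alter the Chern-Simons form, because the integrand in \eqref{eq:CSL} is local and has a factor $\chi$. Now concatenate the two paths
\begin{equation}\label{eq:base}
(e^{t\eta}\cdot*)\oplus(e^{t\eta}\cdot*)^\vee
\qquad\text{and}\qquad
(e^\eta e^{t\chi\xi}\cdot*)\oplus(e^\eta\cdot*)^\vee .
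\end{equation}
The first starts at $*$ and has $CS=0$, and the second has $CS=\alpha$. Both equal $*$ outside a compact subset of $O$, so they define paths on $M$.

In general, write $\alpha=\sum_{i\ge0}\alpha_i$ by an invariant partition of unity, with compact supports lying in a locally finite family of invariant open sets. Take the block sum of the corresponding paths, using the isometries $e_n\mapsto e_{2^i(2n-1)}$. This sum is locally finite, so it is smooth and has Chern-Simons form $\alpha$.
\end{proof}

\section{Finite matrices}

In finite rank, the iteration can be replaced by the ordinary inverse function theorem, provided that we ask only for finitely many derivatives in $X$.

\begin{thm}\label{thm:jets}
Let $M$ be compact, let $\Sigma\subset G$ be finite, and let $n\ge0$. For every $\alpha\in\cA_G^{j+1}(M)$ there is a finite rank path $f_t$ in $Z^j$, with $f_0=*$, such that $CS(f_t)_s$ and $\alpha_s$ have the same $n$-jet at $X=0$ for all $s\in\Sigma$. In particular, if $G$ is finite there is such a path with $CS(f_t)=\alpha$.
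\end{thm}

We first need a finiteness statement from invariant theory.

\begin{lem}\label{lem:fg}
Let $M$ be closed and let $V$ be a finite dimensional representation of $G^s$. Then $(V\otimes\Om(M^s))^{G^s}$ is a finitely generated $C^\infty(M)^G$-module.
\end{lem}

\begin{proof}
Embed $M$ in $W$. The module is a quotient of $C^\infty(W^s,V\otimes\Lambda W^*)^{G^s}$. By \cite{Po}, smooth equivariant maps between two representations of a compact group form a finitely generated module over the smooth invariant functions. So it suffices to show that $C^\infty(W^s)^{G^s}$ is finitely generated over $C^\infty(W)^G$. By Schwarz's theorem \cite{Sw}, its elements have the form $F(p_1,\dots,p_d)$, where $F$ is smooth and the $p_i$ generate $\R[W^s]^{G^s}$.

Luna's theorem \cite{Lu} states that, for a reductive subgroup $H\subset G_\C$ with normalizer $N(H)$, the algebra $\C[W_\C^H]^{N(H)}$ is finite over $\C[W_\C]^{G_\C}$. Take $H$ to be the Zariski closure of the group generated by $s$. It is diagonalizable, so its centralizer $(G^s)_\C$ has finite index in $N(H)$. Hence each $p_i$ is a root of a monic polynomial with coefficients in $\R[W]^G$.

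Apply Mather's global division theorem \cite{Ma} successively in the $d$ variables. It gives an identity with smooth coefficients
\[
F(y)=\sum_iF_i(y,u)\,P_i(y_i,u)+\sum_\mu r_\mu(u)\,y^\mu .
\]
Here the $P_i$ are the general monic polynomials of the given degrees, $u$ is the list of their coefficients, and $\mu_i<\deg P_i$. Substitute $p_i$ for $y_i$ and the $G$-invariant coefficients for $u$. This shows that the finitely many monomials $p^\mu$ are generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
By Lemma \ref{lem:double} we may assume that $M$ is closed. We may also assume that $\Sigma$ has one element in each of a finite set of conjugacy classes which is stable under inversion. Conditions (i) and (iii) define an antilinear involution on the space of equivariant $n$-jets along $\Sigma$, of parity $j+1$. Let $\cJ$ be its fixed space. Every element of $\cJ$ is the jet of a bouquet: multiply the Taylor polynomials by radial cutoff functions of small support, and use (i) and (ii) to define the other germs.

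The space $\cJ$ is a Fr\'echet module over $\mathcal C=C^\infty(M)^G$. By Lemma \ref{lem:fg} there is a continuous surjection of modules $\mathcal C^l\to\cJ$. It is open, and matrices over $\mathcal C$ close to the identity are invertible. So any $l$-tuple close to the given generators also generates. By \eqref{eq:PW} and Lemma \ref{lem:inverse}, the jets of the forms $L(e^{-\eta}de^\eta,\xi)$ with $\eta,\xi$ of finite rank are dense in $\cJ$. We can therefore choose finite rank $\eta_i,\xi_i$ such that the jets $\beta_i(t)$ of
\[
\iota_{\partial_t}Ch(e^{\eta_i}e^{t\xi_i}\cdot*),\qquad i=1,\dots,l,
\]
generate $\cJ$ at $t=0$.

Smooth curves lift through continuous linear surjections of Fr\'echet spaces \cite[Chapters 43, 44, 50]{Tr}. Hence $\beta_i(t)=\sum_ku_{ik}(t,\cdot)\beta_k(0)$ for smooth invariant functions $u_{ik}$ on $\R\times M$. After adding a relation among the $\beta_k(0)$, we may assume $u_{ik}(0,m)=\delta_{ik}$.

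For $y_i\in\mathcal C$, pull the $i$-th family back along the equivariant map $(t,m)\mapsto(ty_i(m),m)$. The block sum of the resulting paths $e^{\eta_i}e^{ty_i\xi_i}\cdot*$ has a Chern-Simons form whose jet is
\[
\sum_k\Phi_k(y(m),m)\,\beta_k(0),\qquad\Phi_k(y,m)=\sum_i\int_0^{y_i}u_{ik}(t,m)\,dt .
\]
No derivative of $y$ appears, and the $y$-derivative of $\Phi$ at $y=0$ is the identity.

Write the jet of $\alpha$ as $\sum v_k\beta_k(0)$ with $v_k\in\mathcal C$. For large $N$, the implicit function theorem and compactness give a unique small solution $y(m)$ of $\Phi(y(m),m)=v(m)/N$. It is smooth, and it is invariant by uniqueness. Take the block sum of $N$ copies of the path, and move its starting point to $*$ as in \eqref{eq:base}.
\end{proof}

Applying $d_G$ to Theorems \ref{thm:surj} and \ref{thm:jets}, we obtain the equivariant Venice lemma.

\begin{cor}\label{cor:venice}
Every exact form in $\cA^j_G(M)$ is the Chern form of an equivariantly null-homotopic map $M\to Z^j$. If $G$ is finite and $M$ is compact, the map can be taken of finite rank.
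\end{cor}

\section{The differential extension}

We use the axioms of \cite{BS1} and \cite{TWZ1}, with $\cA_G$ in place of the de Rham complex.

\begin{defn}
A \emph{differential extension} of $K_G^j$ is a contravariant functor $\hat K_G^j$ from $G$-manifolds to abelian groups, with natural homomorphisms
\[
R:\hat K_G^j\to\cA^j_{G,cl},\qquad I:\hat K^j_G\to K^j_G,\qquad a:\cA_G^{j+1}/Im(d_G)\to\hat K_G^j .
\]
We require that $R$ represent $[Ch]\circ I$ in cohomology, that $R\circ a=d_G$, and that the following sequence be exact:
\[
\xymatrix@C=1.7pc{
K_G^{j+1}(M)\ar[r]^-{[Ch]}&\cA_G^{j+1}(M)/Im(d_G)\ar[r]^-a&\hat K^j_G(M)\ar[r]^I&K^j_G(M)\ar[r]&0.
}
\]
\end{defn}

\begin{defn}
Two maps $f_0,f_1:M\to Z^j$ are \emph{$CS$-equivalent} if they are joined by a path with $CS(f_t)\equiv0$. Let $\hat K_G^j(M)$ be the set of equivalence classes. Put $R[f]=Ch(f)$, and let $I[f]$ be the homotopy class of $f$. Put $a(\alpha)=[f_1]$, where $f_t$ is any path with $f_0=*$ and $CS(f_t)\equiv\alpha$.
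\end{defn}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and $j\in\{0,1\}$. For every $G$-manifold $M$, block sum makes $\hat K^j_G(M)$ an abelian group, and $(\hat K_G^j,R,I,a)$ is a differential extension of $K^j_G$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:CS}, $CS$-equivalence is an equivalence relation compatible with $\oplus$, and $R$ and $I$ are well defined and additive. It is clear that $R$ represents $[Ch]\circ I$. By Lemma \ref{lem:sums}, $\hat K_G^j(M)$ is a commutative monoid with unit $[*]$.

The path in the definition of $a$ exists by Theorem \ref{thm:surj}. Given two such paths, the reverse of one followed by the other has exact Chern-Simons form. So $a$ is well defined. It is additive and satisfies $R\circ a=d_G$, again by Proposition \ref{prop:CS}. All these constructions commute with pullback.

The image of $a$ consists precisely of the null-homotopic classes, and $I$ is onto by Lemma \ref{lem:approx}. In particular, Lemma \ref{lem:sums} gives $[f]+[f^\vee]=a(\alpha)$ for some $\alpha$. Then $[f^\vee]+a(-\alpha)$ is an inverse of $[f]$, so the monoid is a group.

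Finally, $a(\alpha)=0$ if and only if $\alpha$ is, modulo exact forms, the Chern-Simons form of a based loop. By Theorem \ref{thm:loops}, this means that $\alpha$ lies in the image of $[Ch]$.
\end{proof}

\begin{cor}\label{cor:finite}
If $G$ is finite and $M$ is compact, then $\hat K^j_G(M)$ is unchanged when all maps and paths are required to have finite rank.
\end{cor}

\begin{proof}
By Lemma \ref{lem:approx} and Proposition \ref{prop:CS}, finite rank maps which are $CS$-equivalent are so through a finite rank path. Given any $f$, choose a path $f_t$ from a finite rank map $f_0$ to $f_1=f$. By Theorem \ref{thm:jets} there is a finite rank path $h_t$ from $*$ with $CS(h_t)=CS(f_t)$. Then $f_t\oplus h_{1-t}$ has $CS=0$, so $[f]=[f_0\oplus h_1]$.
\end{proof}

For trivial $G$ and $j=1$, Theorem \ref{thm:main} and Corollary \ref{cor:finite} recover the main theorem of \cite{TWZ1}.

\section{Calculation for a point}

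Let $\hat G$ be the set of irreducible representations of $G$. A function on $\hat G$ is \emph{rapidly decreasing} if it stays bounded when multiplied by any power of the Casimir eigenvalue. A map $pt\to Z^1$ is an invariant unitary operator $g=\bigoplus_\pi1_\pi\otimes g_\pi$, where $g_\pi$ acts on the multiplicity space of $\pi$ and has a Fredholm determinant.

\begin{prop}\label{prop:pt}
The map $[g]\mapsto(\det g_\pi)_\pi$ is an isomorphism
\[
\hat K_G^{-1}(pt)\cong\{z:\hat G\to S^1\mid z-1\text{ is rapidly decreasing}\}.
\]
Finite rank maps represent every class if and only if $G$ is finite.
\end{prop}

\begin{proof}
We have $\cA_G^1(pt)=0$. The space $\cA^0_G(pt)$ consists of the smooth class functions satisfying (iii). These are the sums $\sum c_\pi\Tr\pi$ with $c$ real and rapidly decreasing. For a path $g_t$, formula \eqref{eq:CSL} gives
\[
CS(g_t)=\sum_\pi c_\pi\Tr\pi,\qquad c_\pi=\frac1{2\pi i}\int_0^1\Tr\big(g_{\pi,t}^{-1}\,\dot g_{\pi,t}\big)\,dt .
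\]
Along the path, $\det g_\pi$ is multiplied by $e^{2\pi ic_\pi}$. So the determinant map is a well defined homomorphism, and its composite with $a$ is $c\mapsto e^{2\pi ic}$.

This composite is onto. Its kernel consists of the finitely supported integer valued functions, which form $R(G)=Ker(a)$. Since $K_G^{-1}(pt)=0$, the map $a$ is onto, and the first statement follows.

A finite rank map has $\det g_\pi=1$ for almost all $\pi$, and $\hat G$ is infinite when $G$ is. This and Corollary \ref{cor:finite} give the second statement.
\end{proof}

\appendix
\section{Cocycles with an additional form}

Here we compare $\hat K_G^j$ with the more customary presentation, which keeps the matrices finite and adds a form. Consider pairs $(f,\alpha)$, where $f:M\to Z^j$ locally has finite rank and $\alpha\in\cA_G^{j+1}(M)$. Identify $(f_0,\alpha_0)$ with $(f_1,\alpha_1)$ if some path $f_t$, locally of finite rank, has $CS(f_t)\equiv\alpha_0-\alpha_1$. Let $\hat L^j_G(M)$ be the quotient, with componentwise addition. Its structure maps send $(f,\alpha)$ to $Ch(f)+d_G\alpha$ and to the homotopy class of $f$, and send $\alpha$ to $(*,\alpha)$.

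\begin{prop}
The map $\Psi(f,\alpha)=[f]+a(\alpha)$ is a natural isomorphism $\hat L^j_G\to\hat K^j_G$, compatible with all structure maps.
\end{prop}

\begin{proof}
For any path $f_t$, Theorem \ref{thm:surj} provides a path $h_t$ from $*$ with the same Chern-Simons form. The path $f_t\oplus h_{1-t}$ shows that
\[
[f_1]-[f_0]=a(CS(f_t)).
\]
So $\Psi$ is well defined, and it is onto by Lemma \ref{lem:approx}. It is clearly natural, additive and compatible with the structure maps.

Suppose $\Psi(f_0,\alpha_0)=\Psi(f_1,\alpha_1)$. Applying $I$, we find a path $f_t$ from $f_0$ to $f_1$. The form $\alpha_0-\alpha_1-CS(f_t)$ lies in the kernel of $a$, so it is congruent to $CS(h_t)$ for a based loop $h_t$. Use Lemma \ref{lem:sums} to join the ends of $f_t\oplus h_t$ to $f_0$ and $f_1$. The resulting path has $CS\equiv\alpha_0-\alpha_1$. By Lemma \ref{lem:approx} it can be made locally of finite rank, so the two pairs are equivalent.
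\end{proof}

\end{document}
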